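\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{On the Optimal Complexity of Synchronous, Asynchronous, and Randomized Best-Response Schemes for Stochastic Nash Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$-player Nash games whose strongly convex player objectives are accessed through stochastic gradients. Lei, Shanbhag, Pang, and Sen showed that inexact best-response (BR) schemes compute an $\epsilon$-Nash equilibrium in ${\cal O}(1/\epsilon^{2(1+c)+\delta_0})$ stochastic gradient (SG) steps, where $c>0$ under randomized or delayed updates. We remove both $c$ and $\delta_0$ and identify the optimal dependence on the data of the game. Let $\Upsilon$ be the comparison matrix of the game and $M$ the vector of gradient bounds. (i) We give an inexact BR scheme in which each player takes at most $\lceil4\|\Upsilon^{-1}M\|^2/\epsilon^2\rceil$ SG steps, whatever the update pattern and the delays. (ii) When the players sample in parallel at given rates, we determine the minimax error of every player up to universal constants, for every interaction matrix and every horizon $T$. It solves an explicit fixed-point equation. For a contractive game, unit rates, and large $T$, the solution is $\Upsilon^{-1}M/\sqrt T$. The same error is attained under delays of order $\sqrt T$, and this range is sharp. (iii) For densely coupled games, the count in (i) is optimal even among centralized algorithms that sample the players in any adaptive order.
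\end{abstract}

\section{Introduction}
In a stochastic Nash game, each player minimizes an expected cost that depends on the strategies of its rivals. Best-response (BR) schemes suit such games because a player needs only its own data and occasional reports of what the others are playing. Facchinei and Pang \cite{FP} proved that the proximal BR map is a contraction when a certain $N\times N$ matrix $\Gamma$ has spectral radius below one. Lei, Shanbhag, Pang, and Sen \cite{LSPS} computed the responses inexactly by stochastic approximation (SA) and counted the stochastic gradient (SG) steps needed for an $\epsilon$-Nash equilibrium ($\epsilon$-NE). Their exponent of $1/\epsilon$ is $2$ for synchronous updates. It is larger for randomized updates, and it grows linearly with the delay for asynchronous ones. They left lower bounds open \cite[Remark 3(iii)]{LSPS}.

Later work has broadened the synchronous theory, with variable sample sizes in \cite{LS} and nonsmooth objectives in \cite{XS}. The latter paper obtains a sample complexity of roughly $N\epsilon^{-2}$ under contractivity, and an asynchronous bound of roughly $\epsilon^{-6}$ for a residual in potential games. With exact gradients and at most $B$ iterations between updates, Wang et al.\ \cite{WYZJ} bound the squared error of gradient play by ${\cal O}(B^3\ln(T/B)/T)$ under quasidominance. Outside games, the rate $(1-\gamma)^{-3/2}T^{-1/2}$ is known, up to logarithms, for asynchronous SA with a maximum-norm contraction of modulus $\gamma$ \cite{QW}. Near-optimal sample bounds under bounded delays are known for Markov decision processes \cite{ZFY}. For one contraction in a Euclidean norm, the optimal order is $(1-\gamma)^{-2}\epsilon^{-2}$; see, e.g., \cite{Sh}. None of these results gives the optimal error for a prescribed pattern of interaction among the players.

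\medskip\noindent{\bf Challenge and motivation:} Two questions arise. First, must stale information cost samples? It does in \cite{LSPS}, because the accuracy of a response is set by a counter, so players solve accurately against data that are still poor. Second, how does the noise of many players accumulate? In a linear game with scalar strategies, independent errors combine as a root sum of squares \cite{PJ}. A contraction argument simply adds them, which can be worse by a factor $\sqrt N$. A sharp theory must decide between the two.

\medskip\noindent{\bf A radius-tracking approach:} Each player reports, along with its strategy, one scalar that bounds its root-mean-square (RMS) error. A player samples only while its own bound is noticeably larger than the error inherited from its rivals. Every sample then makes a fixed amount of progress. Choosing SA steplengths to minimize an error bound goes back at least to \cite{YNS}, and our counting of iterations follows the nested-box argument of \cite{BT}. For the lower bounds we use hidden directions \cite{WS} and randomly masked zero-chains \cite{ACDFSW}. The new ingredient is a nonexpansive sorting map, which turns randomly revealed coordinates into a front that advances deterministically.

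\medskip\noindent{\bf Contributions:} Table \ref{tab} compares our bounds with those of \cite{LSPS}.

\paragraph{(i) \em Complexity independent of the schedule:} One scheme covers synchronous, randomized, and asynchronous updates, including unbounded delays. Its number of SG steps has the same deterministic bound in all cases (Theorem \ref{thm:up}, Corollary \ref{cor:eps}).

\paragraph{(ii) \em The minimax error for every interaction matrix:} For players who sample at given rates, we find the optimal error of each player within universal constants, with no logarithmic factor and no spectral hypothesis (Theorems \ref{thm:low} and \ref{thm:minimax}). In the worst case the errors of independent players do add.

\paragraph{(iii) \em Unrestricted sampling order:} For dense couplings, our total sample count is optimal among all algorithms (Theorem \ref{thm:dense}). For a general matrix it is optimal within a factor $N$, and this factor can occur (Proposition \ref{prop:free}).

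\begin{table}[htb]\centering\small
\begin{tabular}{|c|c|c|}\hline
Update scheme & Bound in \cite{LSPS} & This paper\\\hline
Synchronous & ${\cal O}(N(1-a)^{-3}\epsilon^{-2})$ & ${\cal O}(N(1-a)^{-2}\epsilon^{-2})$\\\hline
Randomized & ${\cal O}((\sqrt N/\epsilon)^{2(1+c)+\delta_0})$, $c>0$ & ${\cal O}(N(1-a)^{-2}\epsilon^{-2})$\\\hline
Asynchronous & ${\cal O}((1/\epsilon)^{2B_1(1+\lceil B_2/B_1\rceil)+\delta_0})$ & ${\cal O}((1-a_\infty)^{-2}\epsilon^{-2})$\\\hline
Lower bound & open & matching\\\hline
\end{tabular}
\caption{SG steps per player. Here $a=\|\Gamma\|_2$, $a_\infty=\|\Gamma\|_\infty$, and $\delta_0>0$, while $B_1$ and $B_2$ bound the update gaps and the delays. The first two rows concern an $\epsilon$-NE$_2$ and the third an $\epsilon$-NE$_\infty$.}\label{tab}
\end{table}

\noindent{\bf Organization:} Section \ref{sec:form} sets up the problem. Section \ref{sec:alg} presents and analyzes the scheme. Section \ref{sec:low} determines the minimax error for given sampling rates, and Section \ref{sec:free} treats unrestricted sampling. Section \ref{sec:end} concludes.

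\medskip\noindent{\bf Notations:} The Euclidean norm is $\|\cdot\|$, projection is $\Pi$, the spectral radius is $\rho(\cdot)$, and $\one$ is the all-ones vector. Inequalities and minima of vectors are componentwise, and $t_+=\max\{t,0\}$. Results of \cite{LSPS} are numbered as in its arXiv version.

\section{Problem Formulation and Preliminaries}\label{sec:form}
\subsection{Problem statement}
Given $x_{-i}$, player $i\in\{1,\dots,N\}$ solves
\[
\min_{x_i\in X_i}\ f_i(x_i,x_{-i})+h_i(x_i).
\]
Both terms may be expectations, and $h_i$ may be a nonsmooth recourse cost. Write $X=\prod_iX_i$. Fix constants $\zeta_i,M_i,D_i>0$ and $\zeta_{ij}\ge0$ for $j\ne i$, and define
\[
\kappa_i=M_i/\zeta_i,\qquad G_{ij}=\zeta_{ij}/\zeta_i,\quad G_{ii}=0,\qquad \Upsilon={\rm diag}(\zeta_i)(I-G).
\]

\begin{assumption}\label{ass}
For every $i$ the following hold.\\
(a) $X_i$ is a nonempty compact convex subset of a Euclidean space, and $h_i$ is finite and convex on an open convex set containing $X_i$.\\
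(b) $f_i(\cdot,x_{-i})$ is continuously differentiable and $\zeta_i$-strongly convex on $X_i$, and
$\|\nabla_{x_i}f_i(x_i,y_{-i})-\nabla_{x_i}f_i(x_i,y'_{-i})\|\le\sum_{j\ne i}\zeta_{ij}\|y_j-y_j'\|$ on $X$.\\
(c) A call to player $i$'s oracle at $x\in X$ returns $H_i(x,\xi)$ for a fresh independent sample $\xi$, where
$\E H_i(x,\xi)\in\nabla_{x_i}f_i(x)+\partial h_i(x_i)$ and $\E\|H_i(x,\xi)\|^2\le M_i^2$.\\
(d) $D_i\le\kappa_i$, and $\|x_i-x_i^*\|\le D_i$ for all $x_i\in X_i$ and every Nash equilibrium (NE) $x^*$.
\end{assumption}
Let $\cal G$ be the class of all games, in any dimensions, that satisfy Assumption \ref{ass} with these constants. The contractive games of \cite{LSPS} are included, with $\zeta_i=\zeta_{i,\min}$ and $\zeta_{ij}=\zeta_{ij,\max}$.

As in \cite{LSPS}, a random profile $x$ is an $\epsilon$-NE$_2$ if $\E\|x-x^*\|\le\epsilon$, and an $\epsilon$-NE$_\infty$ if $\max_i\E\|x_i-x_i^*\|\le\epsilon$. Below, $\diamond$ stands for $2$ or $\infty$. If $\E\|x_i-x_i^*\|^2\le w_i^2$ for all $i$, then $x$ is a $\|w\|_\diamond$-NE$_\diamond$.

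\subsection{Background on the comparison matrix}
The BR map is continuous, so an NE $x^*$ exists by Brouwer's theorem. Optimality of $x_i^*$ provides $u^*\in\partial h_i(x_i^*)$ with $\langle\nabla_{x_i}f_i(x^*)+u^*,x_i-x_i^*\rangle\ge0$ on $X_i$. Combining this with the monotonicity of $\partial h_i$ and Assumption \ref{ass}(b) gives, for all $x\in X$,
\begin{equation}\label{eq:drift}
\langle\E H_i(x,\xi),x_i-x_i^*\rangle\ge\zeta_i\|x_i-x_i^*\|\Big(\|x_i-x_i^*\|-\sum_jG_{ij}\|x_j-x_j^*\|\Big).
\end{equation}
Taking $x_{-i}=x_{-i}^*$ shows that $\|x_i-x_i^*\|\le\kappa_i$. Hence (d) is no restriction: one may take $D_i=\kappa_i$, or the diameter of $X_i$ if that is smaller.

For a proximal parameter $\mu>0$, the matrix $\Gamma\ge0$ of \cite{FP,LSPS} satisfies
\begin{equation}\label{eq:Gamma}
I-\Gamma={\rm diag}(\mu+\zeta_i)^{-1}\Upsilon.
\end{equation}
The conditions $\rho(\Gamma)<1$ and $\rho(G)<1$ are equivalent, since each says that $\Upsilon u>0$ for some $u>0$. When they hold, we write
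\[
v\triangleq\Upsilon^{-1}M=(I-G)^{-1}\kappa.
\]
The next lemma defines the vector that will turn out to be the minimax error.

\begin{lemma}\label{lem:w}
For every vector $\delta>0$, the equation
\begin{equation}\label{eq:w}
w=\min\{D,\ \delta+Gw\}
\end{equation}
has a unique nonnegative solution $w[\delta]$. It is positive, and $w[c\delta]\le c\,w[\delta]$ for $c\ge1$. If $\rho(G)<1$ and $(I-G)^{-1}\delta\le D$, then $w[\delta]=(I-G)^{-1}\delta$.
\end{lemma}
\pf The right side of \eqref{eq:w} is continuous, monotone, and bounded. Iterating from $0$ therefore gives a solution $w$, which is positive. Suppose $0\le u\le\min\{D,\delta+Gu\}$. If $\theta=\max_iu_i/w_i$ exceeded $1$, then a maximizing index would satisfy $u_i\le\min\{D_i,\delta_i+\theta(Gw)_i\}<\theta w_i$, a contradiction. Thus $u\le w$. This gives uniqueness, and the choice $u=w[c\delta]/c$ gives the scaling bound. The last claim follows by substitution. \qed

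\section{A Radius-Tracking Inexact BR Scheme}\label{sec:alg}
\subsection{Description of algorithm}
A \emph{schedule} specifies the set $I_k$ of players active at major iteration $k\ge0$ and the delays $\tau_{ij}(k)\in\{0,\dots,k\}$. It may be random, but it is independent of the oracle samples. Two cases are of particular interest.
\begin{enumerate}
\item[(A)] \emph{Asynchronous:} player $i$ is active at least once in any $b_i$ consecutive iterations, $b_i\le B_1$, and all delays are at most $B_2$. The synchronous case is $B_1=1$, $B_2=0$.
\item[(R)] \emph{Randomized:} the sets $I_k$ are i.i.d.\ with $\mathbb P(i\in I_k)=p_i\ge p_{\min}>0$, and all delays are at most $B_2$.
\end{enumerate}
The scheme takes a vector $w>0$ of target errors. Let ${\cal A}=\{i:w_i<D_i\}$. We call $w$ \emph{admissible} if $\delta_i\triangleq w_i-(Gw)_i>0$ for all $i\in\cal A$. For such $i$, put
\[
\lambda_i=\frac{\delta_i}{2w_i}\in\Big(0,\frac12\Big],\qquad m_i=\frac{\kappa_i^2}{\delta_i^2}.
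\]

\medskip\noindent\fbox{\parbox{0.97\textwidth}{
{\bf Algorithm 1} (Radius-tracking inexact BR scheme). Let $x_{i,0}\in X_i$ and $r_{i,0}=D_i$. At iteration $k$, players outside $I_k\cap\cal A$ keep their strategy and radius. Each $i\in I_k\cap\cal A$ proceeds as follows.
\begin{enumerate}
\item[(1)] Read $y_j=x_{j,k-\tau_{ij}(k)}$ for $j\ne i$, and set $g=\sum_jG_{ij}\,r_{j,k-\tau_{ij}(k)}$ and $(z,r)=(x_{i,k},r_{i,k})$.
\item[(2)] While $r>w_i$ and $s\triangleq r-g\ge\lambda_ir$, take the step
\begin{equation}\label{eq:sa}
z\leftarrow\Pi_{X_i}\Big[z-\frac{rs}{\zeta_i(\kappa_i^2+s^2)}H_i\big((z,y_{-i}),\xi\big)\Big],\qquad r\leftarrow\frac{r}{\sqrt{1+s^2/\kappa_i^2}}.
\end{equation}
\item[(3)] Set $(x_{i,k+1},r_{i,k+1})=(z,r)$.
\end{enumerate}}}\medskip

Step (2) runs SA on the BR problem against $y_{-i}$. In the \emph{single-step} version it is executed at most once per activation, so that an iteration is one unit of parallel time. In both versions the radii are nonincreasing and depend only on the schedule.

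\subsection{Convergence analysis}
\begin{lemma}\label{lem:step}
Let $x^*$ be an NE, and let $0\le g<r\le\kappa_i$ be deterministic. Suppose that $\E\|z-x_i^*\|^2\le r^2$ and $\sum_jG_{ij}(\E\|y_j-x_j^*\|^2)^{1/2}\le g$. Then the result $(z',r')$ of \eqref{eq:sa} satisfies $\E\|z'-x_i^*\|^2\le r'^2$.
\end{lemma}
\pf Let $t=rs/(\kappa_i^2+s^2)$. Since $r\le\kappa_i$, we have $t\le1/2$. By the nonexpansiveness of the projection, \eqref{eq:drift}, and the Cauchy--Schwarz inequality,
\begin{align*}
\E\|z'-x_i^*\|^2&\le(1-2t)\,\E\|z-x_i^*\|^2+2tg\,(\E\|z-x_i^*\|^2)^{1/2}+t^2\kappa_i^2\\
&\le r^2-2trs+t^2(\kappa_i^2+s^2)=\frac{r^2\kappa_i^2}{\kappa_i^2+s^2}=r'^2.
\end{align*}
\qed

\subsection{Overall iteration complexity analysis}
Let $k^*$ be the first $k$ such that $r_{i,k}\le w_i$ for all $i$. If $k^*>0$, define
\[
\lambda=\min_{i\in\cal A}\lambda_i,\qquad\theta_0=\max_i\frac{r_{i,0}}{w_i},\qquad L=\Big\lceil\frac{\ln\theta_0}{\lambda}\Big\rceil,
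\]
and otherwise let $L=0$.

\begin{theorem}\label{thm:up}
Let Assumption \ref{ass} hold, let $w$ be admissible, and let $x^*$ be any NE. Both versions of Algorithm 1 satisfy the following.

(a) {\bf (Accuracy)} Conditionally on the schedule, $\E\|x_{i,k}-x_i^*\|^2\le r_{i,k}^2$ for all $i$ and $k$.

(b) {\bf (SG steps)} Under every schedule, player $i\in\cal A$ takes at most $\lceil4m_i\rceil$ SG steps in total.

(c) {\bf (Major iterations)} If every player is active infinitely often and $k-\tau_{ij}(k)\to\infty$ for all $i,j$, then $k^*<\infty$. With $\sigma=1$ for the single-step version and $\sigma=0$ otherwise,
\begin{align*}
k^*&\le(B_1+B_2)L+4\sigma\max_{i\in\cal A}b_im_i&&\text{under (A)},\\
\E k^*&\le\Big(B_2+\frac{2(1+\ln N)}{p_{\min}}\Big)L+8\sigma\max_{i\in\cal A}\frac{m_i}{p_i}&&\text{under (R)}.
\end{align*}
\end{theorem}
\pf (a) Given the schedule, the radii are deterministic. Apply Lemma \ref{lem:step} inductively, starting from Assumption \ref{ass}(d).

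(b) Each step of player $i$ increases $r^{-2}$ by
\begin{equation}\label{eq:gain}
\frac{s^2}{\kappa_i^2r^2}\ge\frac{\lambda_i^2}{\kappa_i^2}=\frac1{4m_iw_i^2},
\end{equation}
and a step is taken only when $r^{-2}<w_i^{-2}$.

(c) Let $\theta_{e+1}=\max\{1,(1-\lambda)\theta_e\}$, so that $\theta_L=1$. The numbers $\Delta_e=\theta_{e+1}^{-2}-\theta_e^{-2}$ sum to at most $1$. Suppose that $r_{j,k_e}\le\theta_ew_j$ for all $j$, which holds for $e=0$ with $k_0=0$.

Consider an activation of $i\in\cal A$ that reads only data from iteration $k_e$ or later. As long as $r>\theta_{e+1}w_i$, we have $r>w_i$ and
\[
g\le\theta_e(1-2\lambda_i)w_i\le(1-\lambda_i)^2\theta_ew_i\le(1-\lambda_i)\theta_{e+1}w_i<(1-\lambda_i)r,
\]
so the loop condition holds. When $\sigma=0$, one such activation therefore brings $r$ to at most $\theta_{e+1}w_i$. When $\sigma=1$, \eqref{eq:gain} shows that $\lceil4m_i\Delta_e\rceil$ of them suffice. In either case the required number $q_i$ is at most $1+4\sigma m_i\Delta_e$. Players outside $\cal A$ always have $r\le w_i$. Let $k_{e+1}$ be a time by which every $i\in\cal A$ has completed $q_i$ such activations. Induction gives $k^*\le k_L$, which proves the first claim.

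Under (A), we may take $k_{e+1}=k_e+B_2+\max_ib_iq_i$. Under (R), we take $k_{e+1}=k_e+B_2+\max_iW_i$, where $W_i$ is a sum of $q_i$ independent geometric waiting times with parameter $p_i$. For $u=p_{\min}/2$, such a waiting time $Y$ satisfies $\E e^{uY}\le p_i/(p_i-u)\le e^{2u/p_i}$. By Jensen's inequality,
\[
\E\max_iW_i\le\frac1u\ln\sum_i\E e^{uW_i}\le\frac{2\ln N}{p_{\min}}+2\max_i\frac{q_i}{p_i}.
\]
Summing over $e<L$ gives both bounds. \qed

The proofs of (a) and (c) remain valid if the target is replaced during a run. Time and the initial radii in (c) are then taken from the moment of replacement.

\begin{corollary}\label{cor:eps}
Suppose that $\rho(\Gamma)<1$ and $0<\epsilon<\|v\|_\diamond$, and let $w=\epsilon v/\|v\|_\diamond$. Under any schedule as in Theorem \ref{thm:up}(c), $x_{k^*}$ is an $\epsilon$-NE$_\diamond$, and each player takes at most
\[
\big\lceil4\|\Upsilon^{-1}M\|_\diamond^2/\epsilon^2\big\rceil
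\]
SG steps. Moreover, $L\le\lceil2\max_i(v_i/\kappa_i)\ln(\|v\|_\diamond/\epsilon)\rceil$. With $\bar M=\max_iM_i/(\mu+\zeta_i)$, we have $\|v\|_2\le\sqrt N\bar M/(1-a)$ if $a=\|\Gamma\|_2<1$, and $\|v\|_\infty\le\bar M/(1-a_\infty)$ if $a_\infty=\|\Gamma\|_\infty<1$.
\end{corollary}
\pf Here $\delta_i=\epsilon\kappa_i/\|v\|_\diamond$, so $m_i=\|v\|_\diamond^2/\epsilon^2$ and $\lambda_i=\kappa_i/(2v_i)$. Also $\theta_0\le\|v\|_\diamond/\epsilon$, because $D\le\kappa\le v$. Since $k^*$ is determined by the schedule, Theorem \ref{thm:up}(a) applies at $k^*$. Finally, \eqref{eq:Gamma} gives $v=(I-\Gamma)^{-1}(M_i/(\mu+\zeta_i))_i$. \qed

\begin{remark}\rm
{\bf (i)} The bound on SG steps involves none of $B_1$, $B_2$, and $p_i$. When $\sigma=0$, the number of major iterations remains logarithmic in $1/\epsilon$.
{\bf (ii)} The synchronous bound also improves. The constant in \cite[Corollary 1]{LSPS} contains the factor $(\eta-a)^{-2}/\ln(1/\eta^2)$ with $a<\eta<1$, which is of order at least $(1-a)^{-3}$ as $a\to1$.
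{\bf (iii)} Under strict diagonal dominance, $w=\epsilon\one$ is admissible, and each player needs only its own constants.
\end{remark}

\section{Minimax Error for Given Sampling Rates}\label{sec:low}
\subsection{Lower bound and minimax theorem}
An \emph{algorithm} now means any measurable randomized procedure that makes a bounded number of oracle calls, one after another, and returns $\hat x\in X$. It knows $X$ and the constants defining $\cal G$. Each choice of a player and a query point may depend on all earlier replies, so centralized methods without delays are included.

Given $m_1,\dots,m_N\ge1$, an algorithm \emph{has rates} $(m_i)$ if, in every run, its calls can be given nondecreasing time stamps in $[0,1]$ so that
\begin{equation}\label{eq:rate}
\text{every interval of length $t$ contains at most $m_it+\sqrt{m_i}$ calls to player $i$.}
\end{equation}

\begin{theorem}\label{thm:low}
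Let $\delta_i=\kappa_i/\sqrt{m_i}$ and $w=w[\delta]$. For every algorithm with rates $(m_i)$, there is a game in $\cal G$ with $h_i=0$, infinitely differentiable $f_i$, and a unique NE $x^*$ such that
\[
\mathbb P\big(\|\hat x_i-x_i^*\|\ge w_i/200\ \text{ for all }i\big)\ge0.99.
\]
\end{theorem}
The proof is in Section \ref{sec:proof}. We first combine it with Theorem \ref{thm:up}. Given update periods $b_i\le B_1$ and a horizon $T$, let $w(T)$ be the solution of
\begin{equation}\label{eq:wT}
w_i=\min\Big\{D_i,\ \frac1{\zeta_i}\Big(M_i\sqrt{\frac{b_i}T}+\sum_{j\ne i}\zeta_{ij}w_j\Big)\Big\},\qquad i=1,\dots,N.
\end{equation}

\begin{theorem}[Minimax error]\label{thm:minimax}
Let the constants defining $\cal G$ be arbitrary, and let $B_1+B_2\le\sqrt T$.

(a) Suppose that an algorithm runs for $T$ iterations and calls player $i$ at most once in any $b_i$ consecutive iterations. Then on some game in $\cal G$, with probability at least $0.99$, $\|\hat x_i-x_i^*\|\ge w_i(T)/200$ for all $i$.

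(b) The single-step Algorithm 1, with a suitable sequence of targets, satisfies
$(\E\|x_{i,T}-x_i^*\|^2)^{1/2}\le6w_i(T)$
for all $i$, all games in $\cal G$, and all schedules of type (A).
\end{theorem}
\pf (a) Give the calls of iteration $k$ the stamp $k/T$. Then \eqref{eq:rate} holds with $m_i=T/b_i\ge1$, and Theorem \ref{thm:low} applies.

(b) Use the targets $w(t)$ for those $t\in\{4^{-l}T/36:l\ge0\}$ that exceed $1$, in increasing order of $t$. Note that $w(t)=D$ for $t\le1$. By induction and Lemma \ref{lem:w}, the phase with parameter $t$ starts with radii at most $w(t/4)\le2w(t)$. For $i\in\cal A$, we have $\delta_i=\kappa_i\sqrt{b_i/t}$, so $b_im_i=t$ and $\lambda_i\ge1/(2\sqrt t)$. Hence $L\le\lceil2\sqrt t\ln2\rceil\le2.4\sqrt t$. By Theorem \ref{thm:up}(c), it suffices to allot $\lfloor4t+2.4\sqrt{Tt}\rfloor$ iterations to this phase. These lengths sum to at most $4T/27+0.8T<T$. The final radii are at most $w(T/36)\le6w(T)$. \qed

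\begin{remark}\rm
{\bf (i)} If $\rho(G)<1$ and $T$ is large, the minimax error of player $i$ is therefore, within universal constants,
\[
w_i(T)=\sum_j(\Upsilon^{-1})_{ij}\,M_j\sqrt{b_j/T}.
\]
This is a plain sum, although the samples of different players are independent.

{\bf (ii)} The same order holds under (R) as $T\to\infty$, with $b_j$ replaced by $1/p_j$. Theorem \ref{thm:up}(c) reaches that target in expected time $8T+{\cal O}(\ln T)$. Conversely, put $m_i=2p_iT$. The number $Y$ of activations of player $i$ in an interval of normalized length $t$ satisfies $\E e^Y\le e^{m_it+2}$. By Markov's inequality and a union bound, \eqref{eq:rate} fails with probability at most $T^2\sum_ie^{2-\sqrt{m_i}}$, which tends to $0$. Theorem \ref{thm:low} applies to the algorithm stopped just before the first violation.

{\bf (iii)} The range of delays is sharp in order; see Proposition \ref{prop:delay}.
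\end{remark}

\subsection{Games with hidden coordinates}
A \emph{skeleton} consists of an integer $d$, a number $\eta>0$, smooth maps $\beta_i:(\R^d)^{N-1}\to\R^d$, and random maps $\tilde\beta_i(y_{-i},\xi)$ with mean $\beta_i(y_{-i})$, subject to three conditions.
\begin{enumerate}
\item[(S1)] $\|\beta_i(y_{-i})-\beta_i(y'_{-i})\|\le\sum_jG'_{ij}\|y_j-y_j'\|$, where $0\le G'\le G$ and $\rho(G')<1$.
\item[(S2)] $\E\|\tilde\beta_i(y_{-i},\xi)\|^2\le\kappa_i^2/4$, and some $y^*\ge0$ satisfies $y_i^*=\beta_i(y_{-i}^*)$ and $\|y_i^*\|\le D_i/2$ for all $i$.
\item[(S3)] $\tilde\beta_i(y_{-i},\xi)$ is unchanged if any coordinates of $y_{-i}$ lying in $[-\eta,\eta]$ are replaced by $0$.
\end{enumerate}
Let $U_i$ be a $dq\times d$ matrix whose $k$th column $u_{i,k}$ is supported on the $k$th block of $q$ coordinates and has independent uniform entries $\pm q^{-1/2}$ there. Thus $U_i^TU_i=I$. Let $X_i$ be the ball of radius $D_i/2$ about the origin of $\R^{dq}$. With $y_j=U_j^Tx_j$, define $h_i=0$ and
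\[
f_i(x)=\zeta_i\Big(\tfrac12\|x_i\|^2-\langle x_i,U_i\beta_i(y_{-i})\rangle\Big),\qquad H_i(x,\xi)=\zeta_i\big(x_i-U_i\tilde\beta_i(y_{-i},\xi)\big).
\]
This game belongs to $\cal G$; in particular, $(\E\|H_i\|^2)^{1/2}\le\zeta_i(D_i/2+\kappa_i/2)\le M_i$. The profile $x_i^*=U_iy_i^*$ is an NE. It is the only one, because the vector $e$ of blockwise distances between two equilibria satisfies $e\le G'e$.

The \emph{ideal run} of an algorithm maintains sets $K_j\subseteq\{1,\dots,d\}$ of revealed positions, which are initially empty. A call to player $i$ is answered as above, except that $y_{j,k}$ is replaced by $0$ whenever $k\notin K_j$. The support of the resulting $\tilde\beta_i$ is then added to $K_i$. The following lemma is a version of a standard argument \cite{WS,ACDFSW}.

\begin{lemma}\label{lem:hide}
Suppose that an algorithm makes at most $Q$ calls, and that $q$ is sufficiently large in terms of $Q,N,d,\eta$, and $D$. With probability at least $0.99$ over $U$, the seed of the algorithm, and the samples, the actual run coincides with the ideal run and
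\begin{equation}\label{eq:err}
\|\hat x_j-x_j^*\|^2\ge\sum_{k\notin K_j}(y_{j,k}^*-\eta)_+^2\qquad\text{for all }j.
\end{equation}
The same holds if the calls are grouped into rounds, no call depends on a reply obtained by another player in the same round, and the sets $K_j$ are updated only at the end of each round.
\end{lemma}
\pf See Appendix \ref{app}. \qed

A lower bound on a probability that holds on average over $U$ also holds for some fixed $U$. It therefore suffices to analyze ideal runs.

\subsection{Proof of Theorem \ref{thm:low}}\label{sec:proof}
The equilibrium will have $d$ equal hidden coordinates per player. A player's best response depends only on the sorted coordinates of its rivals, and it extends $\ell_i$ positions beyond them. The oracle masks the last $2\ell_i$ positions of the response.

\medskip\noindent{\bf Step 1: Parameters.} Let $\chi_i=\delta_i/w_i$. By \eqref{eq:w} and $w_i\le\kappa_i$,
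\[
(Gw)_i\ge(1-\chi_i)w_i,\qquad\chi_i\ge1/\sqrt{m_i}.
\]
Choose a rational $\nu_i$ with $\min\{1,3\chi_i\}\le\nu_i\le\min\{1,4\chi_i\}$. Then $m_i\nu_i\ge\sqrt{m_i}\ge1$, so
\[
J_i\triangleq\lceil72m_i\nu_i\rceil\le73m_i\nu_i.
\]
Choose $d$ so that each $\ell_i\triangleq\nu_id$ is an integer multiple of $J_i$. Put
\[
\alpha_i=\frac{w_i}{100\sqrt d},\qquad\vartheta=\min\Big\{\frac14,\ \min_i\frac{\chi_i}2\Big\},\qquad\eta=\frac\vartheta3\min_i\alpha_i.
\]

\noindent{\bf Step 2: Sorting.} Let $\varphi_j(t)=\min\{(t-2\eta)_+,(1-\vartheta)\alpha_j\}$. Apply $\varphi_j$ to each coordinate of $y\in\R^d$ and sort the result in decreasing order. Let $\Phi_j$ be the convolution of this map with a smooth probability density supported in $[-\eta,\eta]^d$. Sorting is nonexpansive by the rearrangement inequality. Hence $\Phi_j$ is smooth and $1$-Lipschitz, with values in $[0,(1-\vartheta)\alpha_j]^d$.

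Since $\varphi_j$ vanishes on $(-\infty,2\eta]$ and is constant on $[\alpha_j-\eta,\infty)$, we also have:
\begin{itemize}
\item $\Phi_j(\alpha_j\one)=(1-\vartheta)\alpha_j\one$;
\item $\Phi_j(y)$ is unchanged when coordinates in $[-\eta,\eta]$ are replaced by $0$;
\item if $y$ has at most $n$ nonzero coordinates, then $\Phi_j(y)$ is supported in $\{1,\dots,n\}$.
\end{itemize}

\noindent{\bf Step 3: The responses.} If $\nu_i=1$, let $\beta_i\equiv\alpha_i\one$. Suppose now that $\nu_i<1$, so that $3\chi_i\le\nu_i$ and $(Gw)_i>0$. Identify $u\in\R^d$ with the function equal to $u_k$ on $(k-1,k]$, and define
\[
(A_iu)_k=0\quad(k\le\ell_i),\qquad(A_iu)_k=\int_{k-1}^ku\Big(\frac{t-\ell_i}{1-\nu_i}\Big)dt\quad(k>\ell_i).
\]
By Jensen's inequality, $\|A_iu\|\le\sqrt{1-\nu_i}\,\|u\|$. The matrix $A_i$ is nonnegative, and $A_i\one$ is the indicator of the positions $k>\ell_i$. If $u$ is supported in $\{1,\dots,n\}$, then $A_iu$ vanishes beyond position $n+\ell_i$. Set
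\[
\beta_i(y_{-i})=\alpha_i(\one-A_i\one)+\frac{w_i}{(1-\vartheta)(Gw)_i}\,A_i\sum_jG_{ij}\Phi_j(y_j).
\]
In both cases the entries of $\beta_i$ lie in $[0,\alpha_i]$, and $y_j^*=\alpha_j\one$ defines a fixed point with $\|y_j^*\|=w_j/100\le D_j/2$.

The Lipschitz bound in (S1) holds with $G'_{ij}=c_iG_{ij}$, where $c_i=0$ if $\nu_i=1$, and otherwise
\[
c_i=\frac{\sqrt{1-\nu_i}\,w_i}{(1-\vartheta)(Gw)_i}\le\frac{1-3\chi_i/2}{(1-\chi_i/2)(1-\chi_i)}\le1.
\]
Furthermore, $(G'w)_i=\sqrt{1-\nu_i}\,w_i/(1-\vartheta)<w_i$ for every $i$. Thus $\rho(G')<1$.

\medskip\noindent{\bf Step 4: The oracle.} Let $n^*$ be the last position at which $\beta_i(y_{-i})$ is nonzero, and let $\xi$ be uniform on $\{0,\dots,J_i-1\}$. Define
\[
\tilde\beta_{i,k}=\begin{cases}\beta_{i,k},&k\le n^*-2\ell_i,\\ J_i\beta_{i,k},&k>n^*-2\ell_i\text{ and }k\equiv\xi\pmod{J_i},\\0,&\text{otherwise.}\end{cases}
\]
This estimator is unbiased and satisfies (S3). It has at most $2\ell_i/J_i$ nonzero entries beyond position $n^*-2\ell_i$. Since $m_i\nu_i^2w_i^2\le16m_i\delta_i^2=16\kappa_i^2$,
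\[
\E\|\tilde\beta_i\|^2\le\alpha_i^2(d+2\ell_iJ_i)\le10^{-4}\big(w_i^2+146m_i\nu_i^2w_i^2\big)\le0.2337\,\kappa_i^2.
\]
So (S2) holds, and we have a skeleton.

\medskip\noindent{\bf Step 5: The front.} Let $S(t)=d(1+t)/4$. We claim that in the ideal run, after a call with stamp $t$, we have $|K_j|\le S(t)$ for all $j$.

We use induction over the calls. Let the current call be to player $i$, with stamp $t$; only $K_i$ changes. Consider this call or any earlier call to $i$, with stamp $t'\le t$. When it was made, every $K_j$ had at most $S(t')$ elements. By Steps 2 and 3, its value of $n^*$ was at most $S(t')+\ell_i$.

Suppose that this call revealed a position $k>S(t)-\ell_i$. Then $k>n^*-2\ell_i$, so $k$ was one of its at most $2\ell_i/J_i$ sampled positions. Also $S(t)-\ell_i<k\le S(t')+\ell_i$, which gives $t-t'<8\nu_i$. By \eqref{eq:rate}, there are at most $8m_i\nu_i+\sqrt{m_i}\le9m_i\nu_i$ such calls. Therefore
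\[
|K_i|\le(S(t)-\ell_i)_++9m_i\nu_i\frac{2\ell_i}{J_i}\le(S(t)-\ell_i)_++\frac{\ell_i}4\le S(t),
\]
where the last inequality uses $\ell_i/4\le d/4\le S(t)$. This proves the claim.

At termination, $|K_j|\le d/2$ for every $j$. Since $\eta\le\alpha_j/12$, \eqref{eq:err} gives $\|\hat x_j-x_j^*\|\ge\frac{11}{12}\alpha_j\sqrt{d/2}\ge w_j/200$. \qed

\section{Unrestricted Sampling Order}\label{sec:free}
We now drop \eqref{eq:rate} and count only the total number of calls.

\subsection{Densely coupled games}
\begin{theorem}\label{thm:dense}
Let $\kappa_i=\bar\kappa$ and $D_i=\bar D$ for all $i$. Suppose that every row of $G$ sums to $\gamma\in[1/2,1)$ and that $G_{ij}\le\Lambda/N$ for some $\Lambda\ge1$. Let $0<\epsilon\le\bar D/320$. For every algorithm that makes at most
\[
Q=10^{-6}\,\frac{N\bar\kappa^2}{\Lambda(1-\gamma)^2\epsilon^2}
\]
calls, there is a game in $\cal G$ on which $\frac1N\sum_i\|\hat x_i-x_i^*\|\ge\epsilon$ with probability at least $2/3$.
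\end{theorem}
\pf \emph{The responses.} Let $R=80\epsilon\le\bar D/4$, and set
\[
d=\Big\lceil\frac2{1-\gamma}\Big\rceil\ge4,\qquad\alpha=\frac R{\sqrt d},\qquad\eta=\frac\alpha{240d}.
\]
Let $\varphi$ be the convolution of $\min\{(t-2\eta)_+,\alpha\}$ with a smooth density supported in $[-\eta,\eta]$. It is $1$-Lipschitz, takes values in $[0,\alpha]$, vanishes for $t\le\eta$, and is at least $t-3\eta$ on $[0,\alpha]$. Define
\[
\beta_{i,1}=\alpha,\qquad\beta_{i,k}=\sum_jG_{ij}\varphi(y_{j,k-1})\quad(2\le k\le d).
\]
Condition (S1) holds with $G'=G$. A fixed point is given by $y_{i,1}^*=\alpha$ and $y_{i,k}^*=\gamma\varphi(y_{i,k-1}^*)$, and it has $\|y_i^*\|\le R$. Since $\gamma^{d-1}\ge\gamma^{2/(1-\gamma)}\ge1/16$,
\begin{equation}\label{eq:amp}
y_{i,k}^*-\eta\ge\alpha/16-3d\eta=\alpha/20.
\end{equation}

\emph{The oracle.} At a given query to player $i$, put $t_k=\beta_{i,k}/\alpha\in[0,1]$ and $z=\sum_k4^kt_k$. With $p=16R^2/(d\bar\kappa^2)$, let
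\[
\pi_k=\min\{1,\ p\sqrt z\,2^{-k}\}\quad\text{if }4^k\le z,\qquad\pi_k=\min\{1,\ pt_k\}\quad\text{if }4^k>z.
\]
Let $\tilde\beta_{i,k}=\beta_{i,k}/\pi_k$ with probability $\pi_k$, and $\tilde\beta_{i,k}=0$ otherwise. This is unbiased and satisfies (S3). From $\sum_{4^k\le z}2^k\le2\sqrt z$ and $\sum_{4^k>z}t_k\le1$, we obtain
\[
\E\|\tilde\beta_i\|^2\le\alpha^2\Big(d+\frac3p\Big)=R^2+\frac{3\bar\kappa^2}{16}\le\frac{\bar\kappa^2}4,\qquad\sum_k4^k\pi_k\le3pz.
\]
In particular, (S2) holds.

\emph{The ideal run.} Let $Z=1+\frac1N\sum_j\sum_{k\in K_j}4^k$. For $k\ge2$ we have $t_k\le\frac\Lambda N|\{j:k-1\in K_j\}|$, so $z\le4+4\Lambda(Z-1)\le4\Lambda Z$. Whichever player is called, the conditional expected increase of $Z$ is at most $3pz/N\le12\Lambda pZ/N$. Since $Q\le Nd^2\bar\kappa^2/(600\Lambda R^2)$, at termination
\[
\E Z\le\exp(12\Lambda pQ/N)\le e^{0.32d}\le2^{d/2}.
\]
The average over $j$ of $|\{k\in K_j:k>d/2\}|$ is at most $2^{-d}Z$, so its mean is at most $1/4$. With probability at least $3/4$, this average is at most $1\le d/4$. On that event, the numbers $n_j=d-|K_j|$ have average at least $d/4$.

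By \eqref{eq:err} and \eqref{eq:amp}, $\|\hat x_j-x_j^*\|\ge\frac\alpha{20}\sqrt{n_j}\ge\frac{\alpha n_j}{20\sqrt d}$. Averaging over $j$ gives $R/80=\epsilon$, with probability at least $0.74$. \qed

\begin{remark}\label{rem:dense}\rm
Take identical players with $G_{ij}=\gamma/(N-1)$ for $j\ne i$, as in a symmetric Cournot model. Then $\Lambda=2$ is allowed, $a=a_\infty$, and $v_i=\bar\kappa/(1-\gamma)=\bar M/(1-a)$. Apply Theorem \ref{thm:dense} with $2\epsilon$ or $2\epsilon/\sqrt N$ in place of $\epsilon$. For small $\epsilon$, an $\epsilon$-NE$_\diamond$ requires $\Omega(N\|v\|_\diamond^2/\epsilon^2)$ calls in total. The bounds of Corollary \ref{cor:eps} are thus optimal simultaneously in $N$, $a$, $\bar M$, and $\epsilon$. This answers the question left open in \cite[Remark 3(iii)]{LSPS}.
\end{remark}

\subsection{Limits of the minimax formula}
We finally show that neither the rate condition in Theorem \ref{thm:low} nor the delay bound in Theorem \ref{thm:minimax} can be dropped.

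\begin{proposition}\label{prop:free}
Let $\rho(G)<1$. For all sufficiently small $\epsilon$, the least total number of calls that guarantees an $\epsilon$-NE$_\diamond$ on $\cal G$ lies between $\lfloor\|v\|_\diamond^2/(300\epsilon)^2\rfloor$ and $N\lceil4\|v\|_\diamond^2/\epsilon^2\rceil$. For $\diamond=\infty$ and every $N\ge2$, each bound is attained up to a universal constant by some $G$.
\end{proposition}
\pf The upper bound is Corollary \ref{cor:eps}, and Remark \ref{rem:dense} shows that it is attained.

Let $Q=\lfloor\|v\|_\diamond^2/(300\epsilon)^2\rfloor$. An algorithm with at most $Q$ calls has rates $m_i=Q$, using equally spaced stamps. For small $\epsilon$, Lemma \ref{lem:w} gives $w[\delta]=v/\sqrt Q$. By Theorem \ref{thm:low}, the mean error on some game is at least $0.99\cdot1.5\,\epsilon>\epsilon$.

Now let $\kappa_i=\bar\kappa$ and $G_{i,i-1}=1$, with all other entries zero. Then $\|v\|_\infty=N\bar\kappa$. Let the players move in the order $1,\dots,N$. Each takes $n$ steps \eqref{eq:sa}, with $g$ equal to the final radius of its predecessor ($g=0$ for the first), and stops early if $r\le g$. Put $\Delta=r^2-g^2$. Since $\Delta\le2rs$ and $s\le\bar\kappa$, a step reduces $\Delta$ by
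\[
\frac{r^2s^2}{\bar\kappa^2+s^2}\ge\frac{\Delta^2}{8\bar\kappa^2}.
\]
Thus $1/\Delta$ increases by at least $1/(8\bar\kappa^2)$ per step while $\Delta$ stays positive, and the player ends with $\Delta\le8\bar\kappa^2/n$. Every final radius therefore has square at most $8N\bar\kappa^2/n$. By Lemma \ref{lem:step}, $n=\lceil8N\bar\kappa^2/\epsilon^2\rceil$ suffices, for a total of ${\cal O}(\|v\|_\infty^2/\epsilon^2)$ calls. \qed

\begin{proposition}\label{prop:delay}
Let $1\le B_2<T$ and $b_1=b_2=1$. There is a two-player class $\cal G$ with $\rho(G)<1$ and the following property. If every message between the players is delayed by $B_2$ iterations, then every $T$-iteration algorithm has error at least $\frac{B_2}{240\sqrt T}\,w_i(T)$ for both players on some game in $\cal G$, with probability at least $0.99$.
\end{proposition}
\pf Let $n=\lceil T/B_2\rceil\ge2$, $G_{12}=G_{21}=1-1/n$, and $\kappa_i=D_i=\bar\kappa$. Then $w_i(T)\le n\bar\kappa/\sqrt T\le2\bar\kappa\sqrt T/B_2$. Use the responses from the proof of Theorem \ref{thm:dense}, with $R=\bar\kappa/4$, $d=2n$, and $\tilde\beta_i=\beta_i$.

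Split the iterations into $n$ rounds of length at most $B_2$. No reply reaches the rival within its own round, so the second form of Lemma \ref{lem:hide} applies. After round $l$ of the ideal run, $K_j\subseteq\{1,\dots,l\}$. By \eqref{eq:err} and \eqref{eq:amp}, each error is at least $\frac\alpha{20}\sqrt{d/2}\ge\bar\kappa/120$. \qed

\section{Concluding Remarks}\label{sec:end}
For stochastic Nash games with a contractive BR map, the sample bound of Algorithm 1 is unaffected by randomized updates and delays. When the players sample at given rates, the scheme attains the minimax error \eqref{eq:wT} of every player up to universal constants.

Some questions remain. When the sampling order is unrestricted, we have determined the total number of calls for dense couplings and for a directed path, but only within a factor $N$ for a general matrix. Proposition \ref{prop:free} shows that the exact answer cannot depend on $N$ and $\|\Upsilon^{-1}M\|_\infty$ alone. Our hard games have a dimension that grows with the number of calls, so better bounds may hold in fixed dimension. We have not optimized the numerical constants, and we have not treated schedules that depend on the samples.

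\appendix
\section{Proof of Lemma \ref{lem:hide}}\label{app}
Fix the seed of the algorithm and all samples $\xi$, and consider the ideal run. The positions that a call reveals are determined by the columns revealed before it. Its reply is determined by those columns and the newly revealed ones. By induction, conditionally on the history, the columns $u_{j,k}$ with $k\notin K_j$ keep their original independent distributions. The next query $x$ is a function of the history, so Hoeffding's inequality gives
\[
\mathbb P\big(|\langle u_{j,k},x_j\rangle|>\eta\ \big|\ \text{history}\big)\le2\exp(-2q\eta^2/D_j^2)\qquad(k\notin K_j).
\]
We apply this bound for $j\ne i$ at every call to a player $i$, and for all $j$ at the output. There are at most $(Q+1)Nd$ such events. For large $q$, none of them occurs with probability at least $0.99$.

On this event, (S3) and induction over the calls show that the actual and ideal replies agree. Since the columns of $U_j$ are orthonormal,
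\[
\|\hat x_j-x_j^*\|^2\ge\sum_{k\notin K_j}\big(y_{j,k}^*-\langle u_{j,k},\hat x_j\rangle\big)^2,
\]
which implies \eqref{eq:err}.

For the version with rounds, take the history of a call to player $i$ to consist of the earlier rounds and of player $i$'s own earlier calls in the current round. The latter involve no new column of $U_j$ with $j\ne i$. The same conditional bound therefore holds for $j\ne i$, and the rest of the proof is unchanged. \qed

\end{document}
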